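\documentclass[11pt, twoside, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[a4paper, margin = 2.8cm]{geometry}
\usepackage[colorlinks = true, linkcolor = blue, citecolor = blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Fail points on narrow domains]{On the location of fail points over narrow planar domains: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the result of Li, Xie, Yang and Yao on the maximal gradient of the torsion function over a narrow domain between two graphs. First, the points of maximal gradient approach the thickest vertical cross sections. Second, if there is only one such section and the curvatures at its ends differ, these points lie on the less curved side. The proof applies the weak maximum principle to one explicit function, the product of a parabolic profile and a factor that is affine across the domain. It needs no a priori gradient estimate and no convexity. It also works for $C^2$ graphs, whereas the earlier proof of the second statement requires $C^4$ graphs.
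\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The torsion function of a bounded planar domain $\Omega$ is the solution $u$ of
\begin{equation}\label{eqTorsion}
\begin{cases}
-\Delta u = 1 &\text{in } \Omega,\\
u = 0 &\text{on } \partial\Omega.
\end{cases}
\end{equation}
When an elastic bar with cross section $\Omega$ is twisted, the shear stress is proportional to $|\nabla u|$. The points of $\partial\Omega$ where $|\nabla u|$ is largest are the first to yield, and are known as \emph{fail points}. The study of their position began with the following prediction \cite{SV}.

\begin{conjecture*}[Saint-Venant]
If $\Omega$ is convex and has two perpendicular axes of symmetry, then its fail points are points where the largest inscribed circle touches $\partial\Omega$.
\end{conjecture*}

This holds under a monotonicity condition on the curvature, by a theorem of Kawohl \cite{Kaw87}. In general it is false, as Sweers \cite{Swe89} and Ramaswamy \cite{Ram90} showed, and a weaker version proposed in \cite{Ram90} was refuted by Li and Yao \cite{LY24}.

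Li, Xie, Yang and Yao \cite{LXYY} found that Saint-Venant's picture becomes correct in the limit of narrow domains, even without symmetry. The purpose of this paper is to simplify the proof of that result. Their theorems on triangles and annuli are independent of it and are not discussed here.

\subsection{The results on narrow domains}
Fix $a<b$ and two functions satisfying
\begin{equation}\label{eqHyp}
f_1, f_2\in C^2([a,b]), \qquad f_1<f_2 \ \text{ in } (a,b), \qquad f_1=f_2=0 \ \text{ at } a \text{ and } b.
\end{equation}
For $\epsilon>0$, write $u_\epsilon$ for the solution of \eqref{eqTorsion} on
\[
\Omega_\epsilon=\{(x,y): a<x<b,\ \epsilon f_1(x)<y<\epsilon f_2(x)\}.
\]
The signed curvatures of the lower and upper arcs of $\partial\Omega_1$ are
\[
\kappa_1=\frac{f_1''}{(1+(f_1')^2)^{3/2}}, \qquad \kappa_2=-\frac{f_2''}{(1+(f_2')^2)^{3/2}}.
\]
If $f_1$ is convex and $f_2$ is concave, these are the usual nonnegative curvatures, and the two statements below are \cite[Theorems 1.1 and 1.2]{LXYY}. We do not assume convexity.

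\begin{theorem}\label{thmThick}
Assume \eqref{eqHyp}, and let $I$ be the set of maximum points of $f_2-f_1$. For every $\delta>0$ and all sufficiently small $\epsilon$, each fail point $(x,y)$ of $\Omega_\epsilon$ satisfies $\operatorname{dist}(x,I)<\delta$.
\end{theorem}

The curvature then decides between the two arcs.

\begin{theorem}\label{thmSide}
Assume in addition that $I=\{z_0\}$ and $\kappa_1(z_0)<\kappa_2(z_0)$. Then, for all sufficiently small $\epsilon$,
\[
|\nabla u_\epsilon(z_0,\epsilon f_1(z_0))|>|\nabla u_\epsilon(z_0,\epsilon f_2(z_0))|,
\]
and every fail point of $\Omega_\epsilon$ belongs to the lower arc $y=\epsilon f_1(x)$.
\end{theorem}

The proof in \cite{LXYY} starts from the bound $\|\nabla u_\epsilon\|_\infty=O(\epsilon)$, which it derives from a gradient inequality for convex domains \cite[(6.12)]{Spe81}. It then expands $u_\epsilon$ to order $\epsilon^4$, bounds the gradient of the remainder, and extracts the $\epsilon^4$ coefficient of $|\nabla u_\epsilon|^2$. The remainder involves four derivatives of $f_1$ and $f_2$. Thus Theorem~\ref{thmSide} is stated there for $C^2$ graphs but, as the authors point out, its proof uses $C^4$ regularity.

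We work with products and relative errors instead, which removes three steps.
\begin{enumerate}
\item A function that vanishes on the boundary and solves the equation up to an error $\eta$ gives the boundary gradient up to a factor $1+O(\eta)$. So no prior bound on $\nabla u_\epsilon$ is needed, and convexity plays no role.
\item We correct the parabolic profile by multiplying it by a factor that is affine in $y$. The boundary gradient is multiplied by the same factor, so the correction never has to be differentiated on the boundary.
\item The two coefficients of this factor need only be correct up to $o(1)$. We may therefore take them smooth, and no third or fourth derivatives of $f_1$ and $f_2$ appear.
\end{enumerate}

Several ingredients are known. Expansions of the torsion function in a thickness parameter go back at least to Duncan \cite{Dun32}. Borisov and Freitas \cite{BF13} justified them to all orders in the uniform norm for sufficiently smooth graphs, and Beck \cite{Bec20} studied the parabolic approximation on elongated convex domains. Our comparison function is a factored and smoothed form of the two-term approximation in \cite{BF13, LXYY}. Lemma~\ref{lemCompare} is a standard use of the maximum principle (see \cite{PW67}), and the idea of bounding an error by a multiple of $u_\epsilon$ itself already appears in \cite{LXYY}.

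\subsection{Outline of the paper}
Section~\ref{SectNarrow} contains the comparison lemma, the proof of Theorem~\ref{thmThick}, a second-order formula for the boundary gradient, and the proof of Theorem~\ref{thmSide}. It ends with three remarks that the proofs do not use.

\section{Fail points on narrow domains}\label{SectNarrow}

We assume \eqref{eqHyp}. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $\epsilon\to0^+$ and are uniform in the space variables. Besides the weak maximum principle, we use only the qualitative fact that $u_\epsilon$ is continuous on $\overline{\Omega_\epsilon}$ and $C^1$ up to the two open boundary arcs \cite[Sections 8.10 and 8.11]{GT}. Set
\[
g_k(x)=|\nabla u_\epsilon(x,\epsilon f_k(x))|, \qquad x\in(a,b),\quad k=1,2.
\]

\begin{lemma}\label{lemCompare}
Let $v\in C^2(\overline{\Omega_\epsilon})$ vanish on $\partial\Omega_\epsilon$, and suppose that $|1+\Delta v|\le\eta$ in $\Omega_\epsilon$ for a constant $\eta<1$. Then $0\le(1-\eta)u_\epsilon\le v\le(1+\eta)u_\epsilon$ in $\Omega_\epsilon$, and on both open arcs
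\[
(1-\eta)|\nabla u_\epsilon|\le|\nabla v|\le(1+\eta)|\nabla u_\epsilon|.
\]
\end{lemma}

\begin{proof}
The functions $u_\epsilon$, $v-(1-\eta)u_\epsilon$ and $(1+\eta)u_\epsilon-v$ are superharmonic and vanish on $\partial\Omega_\epsilon$. Hence they are nonnegative, and so are their inner normal derivatives on the open arcs. Since the tangential derivatives of $u_\epsilon$ and $v$ vanish there, the lemma follows.
\end{proof}

Denote the half-thickness and the midline of $\Omega_1$ by
\[
r=\tfrac12(f_2-f_1), \qquad m=\tfrac12(f_1+f_2).
\]
We use the coordinates $(x,t)$ with $t=y/\epsilon$, in which $\Omega_\epsilon$ becomes $\Omega_1$ and $\Delta=\partial_{xx}+\epsilon^{-2}\partial_{tt}$. With the abbreviation $s=t-m(x)$, the $k$-th arc is given by $s=(-1)^k r(x)$. Let
\[
\Phi(x,t)=\tfrac12(r^2-s^2), \qquad \phi=\epsilon^2\Phi=\tfrac12(y-\epsilon f_1)(\epsilon f_2-y).
\]
The parabolic profile $\phi$ vanishes on $\partial\Omega_\epsilon$. Gradients are always taken in $(x,y)$, so the product rule gives
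\begin{equation}\label{eqGradPhi}
|\nabla\phi|=\epsilon r\sqrt{1+\epsilon^2(f_k')^2} \qquad\text{on the $k$-th arc}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmThick}]
Since $\Phi_{tt}=-1$, we have $1+\Delta\phi=\epsilon^2\Phi_{xx}=O(\epsilon^2)$. Lemma~\ref{lemCompare} and \eqref{eqGradPhi} yield
\begin{equation}\label{eqFirst}
g_k=\epsilon r\,\bigl(1+O(\epsilon^2)\bigr).
\end{equation}
For small $\epsilon$ the lemma also gives $0\le u_\epsilon\le2\phi\le\epsilon^2r^2$. Thus $u_\epsilon$ vanishes to second order at the tips $(a,0)$ and $(b,0)$, and its gradient there is zero. By \eqref{eqFirst}, $|\nabla u_\epsilon|$ is then continuous along $\partial\Omega_\epsilon$, so fail points exist and lie on the open arcs.

If $(x,\epsilon f_k(x))$ is a fail point and $z\in I$, then $g_k(x)\ge g_k(z)$. By \eqref{eqFirst}, this means
\[
r(x)\ge\max r-O(\epsilon^2).
\]
On the compact set $\{x\in[a,b]:\operatorname{dist}(x,I)\ge\delta\}$, the function $r$ stays a fixed amount below $\max r$. Hence this set contains no such $x$ when $\epsilon$ is small.
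\end{proof}

To separate the two arcs, we identify the $O(\epsilon^2)$ term in \eqref{eqFirst}. Define the continuous functions
\[
\alpha=(rr')'-(m')^2, \qquad \beta=\tfrac13m''.
\]

\begin{proposition}\label{proSecond}
For $k=1,2$, uniformly in $(a,b)$,
\begin{equation}\label{eqSecond}
g_k=\epsilon r\,\bigl(1+\epsilon^2\mu_k+o(\epsilon^2)\bigr), \qquad\text{where}\quad \mu_k=\tfrac12(f_k')^2+\alpha+(-1)^k\beta r.
\end{equation}
\end{proposition}

\begin{proof}
From $\Phi_x=rr'+m's$ and $s\Phi=\frac12(r^2s-s^3)$ we obtain
\[
\Phi_{xx}=\alpha+3\beta s, \qquad \Phi_{tt}=-1, \qquad (s\Phi)_{tt}=-3s.
\]
Given $A,B\in C^2([a,b])$, consider
\[
v=(1+\epsilon^2q)\,\phi, \qquad q=A(x)+B(x)s.
\]
This function vanishes on $\partial\Omega_\epsilon$, and the three identities above give
\begin{equation}\label{eqKey}
1+\Delta v=\epsilon^2\bigl[(\alpha-A)+3(\beta-B)s\bigr]+\epsilon^4(q\Phi)_{xx}.
\end{equation}

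Extend $\alpha$ and $\beta$ continuously by constants outside $[a,b]$, and let $A$ and $B$ be their mollifications at scale $\sqrt\epsilon$. Then
\[
A=\alpha+o(1), \qquad B=\beta+o(1), \qquad \|A\|_{C^2}+\|B\|_{C^2}=O(\epsilon^{-1}).
\]
Since $\Phi$ and $s\Phi$ are fixed functions in $C^2(\overline{\Omega_1})$, we have $(q\Phi)_{xx}=O(\epsilon^{-1})$. So the right-hand side of \eqref{eqKey} is $o(\epsilon^2)$, and Lemma~\ref{lemCompare} shows that $g_k=(1+o(\epsilon^2))|\nabla v|$ on the $k$-th arc. On that arc $\phi=0$ and $s=(-1)^kr$, whence
\[
\nabla v=(1+\epsilon^2q)\nabla\phi, \qquad q=\alpha+(-1)^k\beta r+o(1).
\]
Together with \eqref{eqGradPhi}, this gives \eqref{eqSecond}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmSide}]
At the interior maximum point $z_0$ of $f_2-f_1$ we have $f_1'=f_2'$. The hypothesis $\kappa_1(z_0)<\kappa_2(z_0)$ therefore says that $f_1''(z_0)+f_2''(z_0)<0$, that is, $\beta(z_0)<0$. It follows that
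\[
\mu_1(z_0)-\mu_2(z_0)=-2\beta(z_0)r(z_0)>0.
\]
By continuity, $\mu_1-\mu_2\ge c$ for some $c>0$ on an open interval $J\subset(a,b)$ containing $z_0$. By Proposition~\ref{proSecond}, for all small $\epsilon$,
\[
g_1-g_2=\epsilon^3r\,\bigl(\mu_1-\mu_2+o(1)\bigr)>0 \qquad\text{throughout } J.
\]
At $z_0$ this is the asserted inequality. It also shows that no point of the upper arc with $x\in J$ is a fail point. By Theorem~\ref{thmThick}, all fail points have $x\in J$ when $\epsilon$ is small, so they all lie on the lower arc.
\end{proof}

\begin{remark}[Smoother graphs]
If $f_1,f_2\in C^4([a,b])$, we may take $A=\alpha$ and $B=\beta$ in \eqref{eqKey}. The term $o(\epsilon^2)$ in \eqref{eqSecond} then becomes $O(\epsilon^4)$, and
\[
g_k^2=\epsilon^2r^2+2\epsilon^4r^2\mu_k+O(\epsilon^6).
\]
This recovers the expansion in \cite[Proposition 2.2]{LXYY}, with its coefficient $\lambda_{k,2}$ in the form $2r^2\mu_k$.
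\end{remark}

\begin{remark}[Several thickest sections]
Let $I$ be arbitrary, and suppose that $(x_\epsilon,\epsilon f_k(x_\epsilon))$ are fail points along a sequence $\epsilon\to0^+$, with $k$ fixed and $x_\epsilon\to z$. Then $z\in I$ by Theorem~\ref{thmThick}. For $z'\in I$ and $j\in\{1,2\}$ we have $g_k(x_\epsilon)\ge g_j(z')$ and $r(x_\epsilon)\le r(z')$, so \eqref{eqSecond} gives $\mu_k(z)\ge\mu_j(z')$. Thus the limiting position and side maximize $\mu_j(z')$ over all $z'\in I$ and $j\in\{1,2\}$.
\end{remark}

\begin{remark}[Vertical tangents]
The function $\Phi$ depends only on $m$ and $r^2$. Replace the assumption $f_1,f_2\in C^2([a,b])$ by $m,r^2\in C^2([a,b])$, with $(r^2)'\ne0$ at $a$ and $b$. Then $\Omega_\epsilon$ is a $C^2$ domain with vertical tangents at the tips, and Lemma~\ref{lemCompare} applies on the whole boundary. There $|\nabla\phi|=\epsilon(r^2+\epsilon^2\Phi_x^2)^{1/2}$, so $|\nabla u_\epsilon|=\epsilon r+O(\epsilon^2)$, which suffices for Theorem~\ref{thmThick}. The proof of Proposition~\ref{proSecond} gives \eqref{eqSecond} uniformly on compact subintervals of $(a,b)$, which suffices for Theorem~\ref{thmSide}.

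For example, the ellipse with $m=0$ and $r^2=1-x^2$ has $\mu_k(0)=-1$, in agreement with the exact value $g_k(0)=\epsilon/(1+\epsilon^2)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bec20}
T. Beck, \emph{The torsion function of convex domains of high eccentricity}, Potential Anal. \textbf{53} (2020); arXiv:1809.09212.

\bibitem{BF13}
D. Borisov and P. Freitas, \emph{Asymptotics for the expected lifetime of Brownian motion on thin domains in $\mathbb{R}^n$}, J. Theoret. Probab. \textbf{26} (2013); arXiv:0909.5516.

\bibitem{Dun32}
W. J. Duncan, \emph{On the torsion of cylinders of symmetrical section}, Proc. Roy. Soc. London Ser. A \textbf{136} (1932).

\bibitem{GT}
D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Classics in Mathematics, Springer, Berlin, 2001.

\bibitem{Kaw87}
B. Kawohl, \emph{On the location of maxima of the gradient for solutions to quasilinear elliptic problems and a problem raised by Saint Venant}, J. Elasticity \textbf{17} (1987), 195--206.

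\bibitem{LXYY}
Q. Li, S. Xie, H. Yang and R. Yao, \emph{On the location of the maximal gradient of the torsion function over some non-symmetric planar domains}, arXiv:2406.04790.

\bibitem{LY24}
Q. Li and R. Yao, \emph{On location of maximum of gradient of torsion function}, SIAM J. Math. Anal. \textbf{56} (2024).

\bibitem{PW67}
M. H. Protter and H. F. Weinberger, \emph{Maximum Principles in Differential Equations}, Prentice-Hall, Englewood Cliffs, 1967.

\bibitem{Ram90}
M. Ramaswamy, \emph{A counterexample to the conjecture of Saint Venant via reflection methods}, Differential Integral Equations \textbf{3} (1990), 653--662.

\bibitem{SV}
B. de Saint-Venant, \emph{M\'emoire sur la torsion des prismes}, M\'em. Savants \'Etrangers \textbf{14} (1856).

\bibitem{Spe81}
R. P. Sperb, \emph{Maximum Principles and Their Applications}, Academic Press, New York, 1981.

\bibitem{Swe89}
G. Sweers, \emph{A counterexample with convex domain to a conjecture of De Saint Venant}, J. Elasticity \textbf{22} (1989), 57--61.

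\end{thebibliography}

\end{document}
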